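\documentclass[pra,aps,amsmath,amssymb]{revtex4}
\newcommand{\kv}{{\bf k}}
\newcommand{\pv}{{\bf p}}
\newcommand{\vv}{{\bf v}}
\newcommand{\rv}{{\bf r}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_F}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Overdamped and propagating smectic phonons in striped Fermi superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The striped Fulde-Ferrell and Larkin-Ovchinnikov states of an isotropic imbalanced Fermi gas have been predicted to carry a smectic phonon with $\omega\sim\sqrt{Bk_z^2+Kk_\perp^4}$. That prediction omits the gapless Bogoliubov quasiparticles. I include them and show that in three dimensions the fate of the phonon is decided by the shape of their Fermi surface. If this surface contains rings on which quasiparticles have momentum but no velocity along the layers, the phonon is overdamped, $\omega=-i(Bk_z^2+Kk_\perp^4)/\gamma k_\perp$. The coefficient $\gamma$ is fixed by the geometry of the rings and is independent of the Fermi-liquid interactions. Without rings the phonon propagates, with an inertia that I derive. The rings are lines of neutral quasiparticles. They are present at weak pairing and absent in a dilute lattice of domain walls, so the two ends of the Larkin-Ovchinnikov branch have different dynamical exponents. I give closed forms for the damping, a $T^{4/3}$ term in the specific heat, and a linear-in-energy decay rate of quasiparticles on the rings.
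\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

A two-species Fermi gas with mismatched Fermi surfaces can pair at a nonzero momentum $q_0\hat z$, into a Fulde-Ferrell (FF) plane wave or a Larkin-Ovchinnikov (LO) standing wave \cite{FF,LO}. In an isotropic trap nothing selects the axis $\hat z$, and these striped states become quantum liquid crystals \cite{Shimahara,RV,Rpra,Review}. The displacement $u$ of their layers has the elastic energy of a smectic, with compression and bending moduli $B$ and $K$. The central dynamical prediction of this theory is a soft phonon,
\be
\omega=\sqrt{(Bk_z^2+Kk_\perp^4)/\chi}\,,
\label{old}
\ee
on which the analysis of quantum fluctuations and of the Bragg spectrum rests.

Equation (\ref{old}) comes from a Lagrangian for the Goldstone modes alone. An imbalanced superfluid also has a Fermi surface of Bogoliubov quasiparticles, and for $\kv$ nearly along the layers Eq.~(\ref{old}) lies deep inside their particle-hole continuum. Couplings to these fermions were discussed in Ref.~\cite{Rpra}, and Radzihovsky's review \cite{Review} lists their consequences as an open problem.

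Work on related systems suggests that Eq.~(\ref{old}) should survive. The orientational mode of a nematic metal is overdamped \cite{OKF}. However, the scaling $\omega\sim k_z\sim k_\perp^2$ was found to persist in smectic metals \cite{Sun,KB}, and the analogous mode of an itinerant helimagnet is weakly damped \cite{BKR}. Watanabe and Vishwanath \cite{WV} gave a general criterion for overdamping. They observed that when translations are broken as well as rotations, the rotation angle is the gradient of a phonon, and the extra derivative suppresses the coupling. For imbalanced superfluids, Goldstone modes and their damping by unpaired fermions have been studied microscopically \cite{Samokhin,HT,ZJ}. The hydrodynamic regime \cite{HZ} and the normal side of the transition \cite{SM,PPP} have also been analyzed. To my knowledge, none of these works obtains the criterion or the soft-mode dynamics derived below.

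\subsection{Summary}

I consider three dimensions at $T=0$ and set $\hbar=1$. The Bogoliubov Fermi surface of a striped state is a surface of revolution about $\hat z$. I call a circle $p_\perp=p_j>0$ on it a \emph{ring} if the quasiparticle velocity there is normal to the layers. The radius of curvature of the meridian at that ring is $R_j$. Let $D(\kv,\omega)$ be the retarded response of $u$ to an applied force. In the soft sector, where $k_z$ and $\omega$ vanish faster than $k_\perp$, there are two cases.

(i) If the Fermi surface has rings, then
\be
D^{-1}\simeq Bk_z^2+Kk_\perp^4-i\gamma k_\perp\omega,
\qquad
\gamma=\frac{1}{2\pi^2}\sum_j p_j^3R_j .
\label{mainA}
\ee
The mode (\ref{old}) does not exist. Undulations of the layers relax at a rate $Kk_\perp^3/\gamma$. No velocity, effective mass or Landau parameter enters $\gamma$.

(ii) If it has no rings, then
\be
D^{-1}\simeq Bk_z^2+Kk_\perp^4-\chi\omega^2-2\beta k_z\omega ,
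\label{mainB}
\ee
with $\beta=0$ in the LO state and with $\chi>0$ given by Eq.~(\ref{chi}). The mode propagates, and its width is $O(k_\perp^3)$.

The mechanism is simple. A slow undulation is absorbed by quasiparticles that do not move along its wavevector. A tilt of the layers changes their energy only if they carry momentum along that direction. For a particle with a parabolic dispersion in a layered potential these requirements are incompatible, in accord with Refs.~\cite{Sun,KB,BKR}. A Bogoliubov quasiparticle with equal particle and hole weights satisfies both. The derivative suppression noted in Ref.~\cite{WV} does not save the mode, because its energy $Kk_\perp^4$ carries the same two extra powers of $k_\perp$ as the squared vertex.

Case (i) is realized at weak pairing, near the upper critical imbalance $h_{c2}$. Case (ii) is realized in a dilute lattice of domain walls, near $h_{c1}$.

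These results are asymptotically exact within collisionless Landau theory, for arbitrary short-range quasiparticle interactions. That framework includes the Gaussian fluctuation theory of the microscopic model. Loops containing the soft mode itself are treated only at lowest order, in Sec.~\ref{sec:fluct}. Like Ref.~\cite{Review}, I take the existence of the striped state as given.

\section{Microscopic model and its Bogoliubov Fermi surface}
\label{sec:model}

The model is a gas of two fermion species of mass $m$, with a contact attraction and chemical potentials $\mu\pm h$. Its Bogoliubov-de Gennes (BdG) operator acts on $(c_\uparrow,c_\downarrow^\dagger)$ and is
\be
\cH=\Big(\frac{\hat p^2}{2m}-\mu\Big)\tau_3+\hat\Delta(z)-h,
\qquad
\hat\Delta=\begin{pmatrix}0&\Delta\\ \Delta^*&0\end{pmatrix}.
\label{BdG}
\ee
In the FF state $\Delta=\Delta_qe^{iq_0z}$. In the LO state $\Delta$ is real and even, with $\Delta(z+\pi/q_0)=-\Delta(z)$.

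Eigenstates are labeled by a band index, which I suppress, by $\pv_\perp$, and by a quasimomentum $p_z$. The last refers to the translations, combined with phase rotations, that leave $\Delta$ invariant. Each eigenvalue $E(p_\perp,p_z)$ is one fermionic mode, and the Fermi surface is $E=0$. The Hellmann-Feynman theorem gives the velocity,
\be
\vv_\perp=e^*\,\frac{\pv_\perp}{m},\qquad e^*=\langle\tau_3\rangle,\qquad
v_z=\frac{\langle\tau_3\hat p_z\rangle}{m}.
\label{HF}
\ee
Here $e^*$ is the particle weight minus the hole weight. In BdG theory the rings are therefore the lines of neutral quasiparticles. In particular, every connected sheet that is particle-like in one place and hole-like in another contains a ring.

I assume a generic Fermi surface. That is, the bands are nondegenerate on it, $\vv\neq0$, and $\partial^2E/\partial p_\perp^2\neq0$ wherever $v_\perp\equiv\partial E/\partial p_\perp$ vanishes, including on the axis. There are then finitely many rings, with
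\be
R_j=\left|\frac{v_z}{\partial^2E/\partial p_\perp^2}\right|_{j}.
\label{Rj}
\ee
The next section uses only this genericity and the symmetries of the state. It does not use Eq.~(\ref{HF}), so it also applies to unequal masses and to the fully interacting Fermi surface.

\section{Goldstone modes coupled to fermions}
\label{sec:theory}

\subsection{Low-energy theory}

The low-energy variables are the Goldstone fields $X_a$ and the distortion $\delta n_\pv=\nu(\pv)\delta(E)$ of the Fermi surface. In the LO state $X=(u,\phi)$, with $\phi$ the superfluid phase. In the FF state a phase rotation is a translation, and $X=u$.

As in the theory of ultrasonic attenuation in metals \cite{Pippard}, I label quasiparticles in coordinates $(\rv_\perp,\zeta=z-u)$ that move with the layers. I remove $\phi$ by a gauge transformation. Uniform $X_a$ then do not couple to the fermions. Fermi-surface averages, including a sum over bands, are written
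\be
\av{f}=\int\frac{d^3p}{(2\pi)^3}\,\delta(E)f(\pv).
\ee

For a plane wave driven by forces $f_a$, the linearized Landau theory \cite{BP} reads
\begin{align}
\varepsilon&=F\nu+U_bX_b,\label{L1}\\
(\omega-\kv\cdot\vv)\,\nu&=(\kv\cdot\vv)\,\varepsilon,\label{L2}\\
f_a&=\cK^0_{ab}X_b+\av{\bar U_a\,\nu}.\label{L3}
\end{align}
Here $\varepsilon(\pv)$ is the shift of the quasiparticle energy. The Landau interaction $F$ is a symmetric integral operator with a smooth kernel, and stability requires $1+F>0$. The vertices $U_a(\pv;\kv,\omega)$ and the kernel $\cK^0_{ab}(\kv,\omega)$ come from gapped degrees of freedom. They are analytic in $\kv$ and $\omega$, and $U_a$ vanishes at $\kv=\omega=0$. A bar denotes $(\kv,\omega)\to(-\kv,-\omega)$, and $\bar\cK^0_{ab}=\cK^0_{ba}$.

The Gaussian theory of fluctuations about Eq.~(\ref{BdG}) has this structure. Interband transitions have energy denominators bounded away from zero, and give analytic terms. Intraband transitions give Eq.~(\ref{L2}). Eliminating the gapped components of $\delta\Delta$ generates $F$.

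The fermions can be eliminated exactly. Define
\be
\Omega=\frac{\omega}{\omega-\kv\cdot\vv},\qquad
A=F(1+F)^{-1},\qquad
\Lambda_a=(1+F)^{-1}U_a .
\ee
Equation (\ref{L2}) gives $\nu=(\Omega-1)\varepsilon$, and Eq.~(\ref{L1}) becomes $\varepsilon=\Lambda_bX_b+A\Omega\varepsilon$. Substituting in Eq.~(\ref{L3}) and using $1-A=(1+F)^{-1}$, I find $f_a=\cK_{ab}X_b$ with $\cK=\cK^{\rm loc}+\cK^{F}$,
\begin{align}
\cK^{\rm loc}_{ab}&=\cK^0_{ab}-\av{\bar U_a(1+F)^{-1}U_b},\label{Kloc}\\
\cK^{F}_{ab}&=\av{\bar\Lambda_a\,\Omega\,(1-A\Omega)^{-1}\Lambda_b}.\label{KF}
\end{align}

The part $\cK^{\rm loc}$ is analytic, and $\cK^F$ vanishes at $\omega=0$. Hence $\cK^{\rm loc}(\kv,0)$ is the thermodynamic stiffness matrix, whose form is fixed by symmetry \cite{RV,Rpra}:
\be
\cK^{\rm loc}_{uu}(\kv,0)\simeq Bk_z^2+Kk_\perp^4,\qquad
\cK^{\rm loc}_{\phi\phi}(\kv,0)\simeq\rho_s^\parallel k_z^2+\rho_s^\perp k_\perp^2 .
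\label{static}
\ee
The moduli are positive in a stable state. Evenness under the bar operation and axial symmetry make $\omega^2$ and $\omega k_z$ the lowest frequency-dependent terms in the diagonal elements.

The LO state is also invariant under the mirror $z\to-z$, which reverses $u$, and under reversal of motion, which reverses $\phi$. Thus $\cK^{\rm loc}_{u\phi}=O(\omega k_z)$. The required response is
\be
D^{-1}=\cK_{uu}-\cK_{u\phi}\cK_{\phi u}/\cK_{\phi\phi},
\label{Schur}
\ee
with the second term absent in the FF state.

\subsection{Rotational Ward identity}

The dressed vertex $\Lambda_u$ is the energy shift after the Fermi surface has relaxed in a static distortion. For a uniform tilt $u=\theta x$, the relaxed state is the rotated ground state. To first order in $\theta$, its natural coordinates are $z'=\zeta$ and $x'=x+\theta\zeta$. A Bloch wave with phase $p'_xx'+p'_zz'$ therefore has comoving momenta $p_x=p_x'$ and $p_z=p_z'+\theta p_x'$. Its energy is $E(\pv_\perp,p_z-\theta p_x)$, so $\varepsilon=-\theta p_xv_z$. With $\kv_\perp$ along $\hat x$,
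\be
\Lambda_u=-ik_\perp\,p_xv_z+O(\omega,k_z,k_\perp^2)
\label{Ward}
\ee
for any $F$. Gradient corrections to $F$ or to Eq.~(\ref{L2}) affect only terms that are already left unspecified here and in $\cK^{\rm loc}$, or terms of higher order.

In BdG theory this can be checked directly, by a variant of the commutator argument of Ref.~\cite{WV}. A displacement $ue^{ik_\perp x}$ adds $ue^{ik_\perp x}V$ to $\cH$, with $V=-\partial_z\hat\Delta=-i[\hat p_z,\cH]$. Let $|\pm\rangle$ be eigenstates with the same $p_z$ of the operators $\cH_\pm$ at in-plane momenta $\pv_\perp\pm\kv_\perp/2$. Since $\cH_+-\cH_-=k_\perp p_x\tau_3/m$,
\be
\langle+|V|-\rangle=i(E_+-E_-)\langle+|\hat p_z|-\rangle
-i\frac{k_\perp p_x}{m}\langle+|\tau_3\hat p_z|-\rangle .
\ee
The first term vanishes between states of equal energy. By Eq.~(\ref{HF}), the second tends to the vertex (\ref{Ward}).

\subsection{Fermi surface with rings}
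\label{sec:rings}

Set $s=\omega/k_\perp$ and $\kappa=k_z/k_\perp$, and let both vanish as powers of $k_\perp$. I take $\omega$ on a ray in the upper half plane and continue the limiting form to real frequencies at the end. Then $\Omega=s/(s-y)$, with $y=v_\perp\cos\alpha+\kappa v_z$ and $\alpha$ the azimuth of $\pv$.

The zero set of $v_\perp\cos\alpha$ consists of the meridian $\cos\alpha=0$ and the rings. By genericity, the gradient of this function along the surface vanishes on that set only where the meridian crosses a ring. These points are nondegenerate saddles. The area on which $|y|<t$ is therefore $O(t\ln t)$, uniformly for small $\kappa$. Since $|\Omega|\le{\rm const}\,|s|/(|s|+|y|)$, it follows that
\be
\av{|\Omega|}=O(sL),\qquad L=\ln^2|s| .
\label{L1bound}
\ee

The operator $A$ has a bounded kernel, so each factor $A\Omega$ in the expansion of Eq.~(\ref{KF}) costs a factor $O(sL)\to0$. The corrections in Eq.~(\ref{Ward}) are also negligible, by Eq.~(\ref{L1bound}). Hence
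\be
\cK^F_{uu}=k_\perp\omega\,[\,I+o(1)\,],\qquad
I=\av{\frac{p_\perp^2v_z^2\cos^2\alpha}{s-y}} .
\ee
The Landau interaction has dropped out. The same happens in the anomalous skin effect and in the shear conductivity of a Fermi liquid \cite{Khoo}.

To evaluate $I$, remove the strip $|\cos\alpha|<\delta$, with $\delta^2=|s|+|\kappa|$. Because of the factor $\cos^2\alpha$, it contributes $O(\delta^2L)\to0$. Outside the strip, $s/\cos\alpha$ and $\kappa/\cos\alpha$ vanish uniformly. In the integral along a meridian one may therefore replace
\be
\frac1{s-y}\ \to\ -{\rm P}\frac{1}{v_\perp\cos\alpha}-i\pi\frac{\delta(v_\perp)}{|\cos\alpha|}.
\ee
The principal value is odd in $\cos\alpha$ and integrates to zero. The remainder is
\be
I\to-\frac{i\pi}{(2\pi)^3}\int_0^{2\pi}\!d\alpha\,|\cos\alpha|
\int dp_\perp dp_z\,p_\perp^3v_z^2\,\delta(E)\,\delta(v_\perp)
=-\frac{i}{2\pi^2}\sum_jp_j^3R_j .
\ee
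In the last step I used the Jacobian $|v_z\,\partial^2E/\partial p_\perp^2|$ and Eq.~(\ref{Rj}). Points on the axis carry no weight.

It remains to bound the other terms. The local terms $\omega^2$ and $\omega k_z$ are small compared with $k_\perp\omega$. In the LO state, Eq.~(\ref{L1bound}) gives $\cK_{u\phi}=O(k_\perp\omega L)$ and $\cK_{\phi\phi}\simeq\rho_s^\perp k_\perp^2$. The second term of Eq.~(\ref{Schur}) is thus $O(\omega^2L^2)$, which is also negligible. This establishes Eq.~(\ref{mainA}).

All contributions to $\gamma$ are positive, so a single ring suffices. At the frequency (\ref{old}), with $k_z\sim k_\perp^2$, the damping term exceeds the elastic ones by a factor of order $1/k_\perp$. The only pole of Eq.~(\ref{mainA}) is
\be
\omega=-i\,\frac{Bk_z^2+Kk_\perp^4}{\gamma k_\perp},
\label{pole}
\ee
which has the scaling $k_z\sim k_\perp^2$, $\omega\sim k_\perp^3$.

\subsection{Fermi surface without rings}
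\label{sec:norings}

Now $\gamma=0$, and the next order is needed. I count $\omega\sim k_z\sim k_\perp^2$. In the absence of rings the function
\be
w(\pv)=p_\perp v_z/v_\perp
\ee
is smooth and axially symmetric on the whole Fermi surface. Since $p_xv_z=v_xw$, Eq.~(\ref{Ward}) can be written as
\be
\Lambda_u=i(\omega-\kv\cdot\vv)\,w+\eta,\qquad \eta=O(k_\perp^2).
\ee
The first term cancels the pole of $\Omega$, giving $\Omega\Lambda_u=i\omega w+\Omega\eta$.

The function $y$ now has no critical points near $y=0$. Consequently $\av{\Omega f}=O(s)=O(k_\perp)$ for every smooth $f$, even at real $\omega$. Equation (\ref{KF}) becomes
\be
\cK^F_{uu}=\omega\av{(\omega-\kv\cdot\vv)w^2}+i\omega\av{w(\bar\eta-\eta)}
+\omega^2\av{wAw}+O(k_\perp^5).
\label{KFpoly}
\ee
The displayed terms are analytic, even under the bar operation and axially symmetric. To order $k_\perp^4$ they contribute only to the coefficients of $\omega^2$ and $\omega k_z$.

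In the LO state the same steps give $\cK^F_{u\phi}=-i\omega\av{w\Lambda_\phi}+O(k_\perp^4)$. The $O(k_\perp)$ part of $\Lambda_\phi$ is a first harmonic in $\alpha$, and averages to zero against $w$. Thus $\cK_{u\phi}=O(k_\perp^4)$, and it changes $D^{-1}$ only at order $k_\perp^6$. This establishes Eq.~(\ref{mainB}), with an error $O(k_\perp^5)$. Mirror symmetry sets $\beta=0$ in the LO state.

To find $\chi$, let $-\chi_g\omega^2$ be the term in $\cK^0_{uu}$, where $\chi_g>0$ is the inertia of the layers at frozen occupation numbers. Let $-i\omega b(\pv)$ be the corresponding term in $U_u$. Then $\eta$ contains $-i\omega[(1+F)^{-1}b+w]$. Collecting the $\omega^2$ terms of Eqs.~(\ref{Kloc}) and (\ref{KFpoly}) gives
\be
\chi=\chi_g+\av{(b+w)(1+F)^{-1}(b+w)}>0 .
\label{chi}
\ee
The zeros of Eq.~(\ref{mainB}) are therefore real. The $O(k_\perp^5)$ remainder gives them a width $O(k_\perp^3)$.

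As a check, consider an isotropic Fermi liquid that does not interact with the layers at all. In comoving coordinates it has $w=p_z$ and $b=-p_z$, so it adds nothing to $\chi$, as it should.

\section{Striped FFLO states}

\subsection{Fulde-Ferrell state}

The FF bands are
\be
E=\frac{q_0p_z}{2m}-h\pm\sqrt{\epsilon_\pv^2+\Delta_q^2},\qquad
\epsilon_\pv=\frac{p^2}{2m}+\frac{q_0^2}{8m}-\mu .
\ee
Quasiparticles are neutral at $\epsilon_\pv=0$. Each band therefore has at most one ring, at $p_z=2m(h\mp\Delta_q)/q_0$. There $v_z=q_0/2m$ and $|\partial^2E/\partial p_\perp^2|=p_\perp^2/m^2\Delta_q$, so $R=mq_0\Delta_q/2p_\perp^2$. Equation (\ref{mainA}) gives
\be
\gamma_{FF}=\frac{mq_0\Delta_q}{4\pi^2}\sum_\pm
{\rm Re}\sqrt{2m\mu-\frac{q_0^2}{4}-\frac{4m^2(h\pm\Delta_q)^2}{q_0^2}} .
\label{gFF}
\ee
This is the Gaussian result at any point of the BCS-BEC crossover.

As $\Delta_q\to0$, both square roots tend to
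\be
p_0=\sqrt{2m\mu-q_0^2/4-4m^2h^2/q_0^2}.
\ee
This is the radius of the circle on which the two Fermi spheres, displaced by $q_0$, intersect. Whenever they do intersect, a weakly paired state is overdamped. Note that $\gamma_{FF}$ is then \emph{linear} in $\Delta_q$, so it is missed at every order of a Ginzburg-Landau expansion.

The origin of this nonanalyticity can be seen from a direct calculation at finite $k_\perp$, which also checks Eq.~(\ref{mainA}). Take $k_z=0$. The symmetry $\Delta(z)\to\Delta^*(-z)$ then forbids static mixing of $u$ with the amplitude. The term linear in $\omega$ is given by the golden rule with the bare vertex $|V|=q_0\Delta_q|\langle+|\tau_2|-\rangle|$:
\be
{\rm Im}\,D^{-1}=-\omega\,G(k_\perp),\qquad
G=\pi\sum_{\rm bands}\int\frac{d^3p}{(2\pi)^3}|V|^2\,\delta(E_{\pv+\kv/2})\,\delta(E_{\pv-\kv/2}).
\ee

The two states have the same $p_z$. Equal energies require the same band and $\epsilon_{\pv+\kv/2}=\pm\epsilon_{\pv-\kv/2}$. For the upper sign the spinors coincide and $V=0$. For the lower sign the mean $\bar\epsilon$ of the two $\epsilon$'s vanishes, and $\epsilon_{\pv\pm\kv/2}=\pm d$ with $d=k_\perp p_x/2m$. Then
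\be
|V|^2=\frac{q_0^2\Delta_q^2d^2}{d^2+\Delta_q^2},\qquad
\delta(E_{\pv+\kv/2}-E_{\pv-\kv/2})=\frac{\sqrt{d^2+\Delta_q^2}}{2|d|}\,\delta(\bar\epsilon).
\ee

Write $d^3p=m\,d\bar\epsilon\,dp_z\,d\alpha$, and let $\Delta_q\to0$ at fixed $k_\perp/\Delta_q$. The remaining delta function gives $2m/q_0$ and sets $p_\perp=p_0$. Summing over both bands,
\be
G_{FF}=\frac{m^2q_0\Delta_q^2}{4\pi^2}\int_0^{2\pi}\frac{|d|\,d\alpha}{\sqrt{d^2+\Delta_q^2}}
=\frac{m^2q_0\Delta_q^2}{\pi^2}\arctan\frac{p_0k_\perp}{2m\Delta_q}.
\label{GFF}
\ee
For $k_\perp\ll m\Delta_q/p_0$ this equals $\gamma_{FF}k_\perp$, in agreement with Eq.~(\ref{gFF}). In the opposite limit it tends to $m^2q_0\Delta_q^2/2\pi$. That is the value implied by the damping $m^2\omega/4\pi q_0$ of pair fluctuations in the normal state.

\subsection{Larkin-Ovchinnikov state near $h_{c2}$}

Here $\Delta\simeq2\Delta_q\cos q_0z$ with small $\Delta_q$. Each of the two plane waves is resonant on its own circle of radius $p_0$, and near each circle the problem reduces to the FF one. For generic parameters, resonances at higher odd multiples of $q_0$ open gaps of order $\Delta_q^3$ or smaller. Even multiples connect states of the same charge and produce no rings. To leading order there are thus four rings, and
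\be
\gamma_{LO}=\frac{mq_0p_0\Delta_q}{\pi^2},\qquad G_{LO}=2G_{FF}.
\ee

In the BCS limit the relaxation rate has no free parameters. The coefficient of $|\Delta_Q|^2$ in the energy is \cite{LO}
\be
N_0\Big[-1+\frac12\ln(x^2-1)+\frac1{2x}\ln\frac{x+1}{x-1}\Big]+{\rm const},
\qquad x=\frac{v_FQ}{2h},\quad N_0=\frac{mk_F}{2\pi^2}.
\ee
Its minimum is at $\ln[(x+1)/(x-1)]=2x$, that is $x_0\simeq1.200$. The second derivative of the bracket there is $1/(x_0^2-1)$.

Near the minimum the coefficient therefore varies as $J(Q^2-q_0^2)^2$, with $J=N_0/8q_0^4\sigma^2$. Here $\sigma=(1-x_0^{-2})^{1/2}=p_0/k_F\simeq0.552$. Inserting the two components $\Delta_qe^{\pm iq_0(z-u)}$ gives $K=4Jq_0^2\Delta_q^2$ and $B=4q_0^2K$, as in Ref.~\cite{Review}. The undulation mode at $k_z=0$, for $v_Fk_\perp$ of order $\Delta_q$ or smaller, is then
\be
\omega=-i\frac{Kk_\perp^4}{G_{LO}}
=-\frac{i\,v_Fk_\perp^4}{8\sigma^2q_0^3\arctan(\sigma v_Fk_\perp/2\Delta_q)}
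\ \longrightarrow\ -1.48\,i\,\Delta_q\Big(\frac{k_\perp}{q_0}\Big)^3,
\label{rate}
\ee
where the last form holds for $v_Fk_\perp\ll\Delta_q$.

At weak coupling and $T=0$, crystals with noncollinear wavevectors have a lower energy close to $h_{c2}$ \cite{crystals}. Equation (\ref{rate}) describes the striped branch there, the same branch for which Ref.~\cite{Review} gives the moduli.

Rings are not peculiar to this limit. In the Andreev approximation, $e^*$ is the group velocity along a trajectory divided by $v_F$, so it changes sign at each edge of an Andreev band. A ring occurs whenever zero energy crosses such an edge as the direction of the trajectory is varied, provided the band is wide enough for that approximation to hold.

\subsection{Larkin-Ovchinnikov state near $h_{c1}$}

At low imbalance the LO state is a lattice of domain walls in a gapped superfluid, with a large spacing $\ell$ \cite{walls}. A single wall binds two-dimensional bands $E_n(p_\perp)$, which hold the excess majority atoms. Generically they cross zero energy with nonzero slope.

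Tunneling between walls changes these bands, and their derivatives with respect to $p_\perp$, by amounts exponentially small in $\ell$. For large $\ell$ the Fermi surface is therefore a set of weakly corrugated cylinders, with $v_\perp\neq0$ everywhere. There are no rings, and Eq.~(\ref{old}) holds with the inertia (\ref{chi}).

An LO branch that connects a dilute wall lattice to a weakly paired state must therefore change its dynamical exponent from $2$ to $3$ on the way. This need not involve a change of Fermi-surface topology. Suppose the first rings are born at an inflection of a meridian. Locally $p_z={\rm const}+\lambda\xi+c\,\xi^3$, where $\xi=p_\perp-p_*$, $c>0$, and $\lambda\propto h_*-h$.

For $\lambda>0$ one has $w=-p_\perp/(\lambda+3c\xi^2)$, and Eq.~(\ref{chi}) is dominated by $\av{w^2}$. For $\lambda<0$ there are two rings, with $R=(12c|\lambda|)^{-1/2}$. Hence
\be
\chi\propto(h_*-h)^{-3/2}\quad(h<h_*),\qquad
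\gamma\propto(h-h_*)^{-1/2}\quad(h>h_*).
\ee
The long-wavelength mode slows down on approaching $h_*$ from either side.

\section{Fluctuations and fermionic excitations}
\label{sec:fluct}

\subsection{Goldstone mode fluctuations}

Only the zero Matsubara frequency enters the thermal Landau-Peierls divergence. The form of the finite-temperature correlations in Ref.~\cite{Review} is therefore unchanged. At $T=0$, with rings, the Matsubara kernel is $Bk_z^2+Kk_\perp^4+\gamma k_\perp|\omega|$. Wavevectors $k_\perp<k$ contribute $O(k^3)$ to $\langle u^2\rangle$, so the order survives these quantum fluctuations.

The dynamics, however, is different. The LO density contains a harmonic $\cos2q_0(z-u)$. Bragg spectroscopy near $2q_0\hat z$ therefore measures
\be
{\rm Im}\,D=\frac{\gamma k_\perp\omega}{(Bk_z^2+Kk_\perp^4)^2+\gamma^2k_\perp^2\omega^2}.
\label{ImD}
\ee
This is a broad relaxational peak, in place of the sharp line predicted by Eq.~(\ref{old}).

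The thermal part of the Gaussian free energy density is
\be
{\mathcal F}=\int\frac{d^3k}{(2\pi)^3}\int_0^\infty\frac{d\omega}{\pi}\,
\frac{{\rm Im}\ln D^{-1}}{e^{\omega/T}-1}.
\ee
With $Y=-i\gamma\omega$, integrating $\ln D^{-1}$ over $k_z/2\pi$ gives $\sqrt{(Kk_\perp^4+Yk_\perp)/B}$, up to a real constant. The term linear in $Y$ is dominated by large $k_\perp$, and renormalizes the linear specific heat. The next term is independent of the cutoff:
\be
\int_0^\infty\! k\,dk\Big[\sqrt{Kk^4+Yk}-\sqrt Kk^2-\frac{Y}{2\sqrt Kk}\Big]
=-c_0\frac{Y^{4/3}}{K^{5/6}},\qquad
c_0=\frac{\Gamma(\frac56)\Gamma(-\frac43)}{6\sqrt\pi}\simeq0.323 .
\ee
It contributes
\be
\delta{\mathcal F}=\frac{\sqrt3\,c_0}{4\pi^2}\,\Gamma(\tfrac73)\zeta(\tfrac73)\,
\frac{\gamma^{4/3}T^{7/3}}{B^{1/2}K^{5/6}} .
\ee
The specific heat is therefore
\be
C\simeq C_1T-0.074\,\frac{(\gamma T)^{4/3}}{B^{1/2}K^{5/6}} .
\ee
Without rings, the propagating mode instead adds a positive term proportional to $T^2$.

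\subsection{Fermionic excitations}

At one loop, a quasiparticle of energy $\epsilon>0$ at a point $\pv$ of the Fermi surface has
\be
-{\rm Im}\,\Sigma=\int_0^\epsilon d\omega\int\frac{d^3k}{(2\pi)^3}\,
|\Lambda_u|^2\,{\rm Im}\,D(\kv,\omega)\,\delta(\epsilon-\omega-E_{\pv-\kv}).
\ee
Let $\pv$ lie on ring $j$, and let $\alpha$ now be the angle between $\kv_\perp$ and $\pv_\perp$. The relevant wavevectors have $k_\perp\sim\epsilon^{1/3}$, so $\epsilon-\omega$ is negligible in the delta function. The latter sets $|k_z|=k_\perp^2\cos^2\alpha/2R_j$ and gives a factor $1/|v_z|$.

The vertex is $|\Lambda_u|=k_\perp p_j|v_z\cos\alpha|$. With $K_\alpha=K+B\cos^4\alpha/4R_j^2$, Eq.~(\ref{ImD}) gives $\int dk_\perp k_\perp^3\,{\rm Im}\,D=\pi/6K_\alpha$. Hence
\be
-{\rm Im}\,\Sigma=\epsilon\,\frac{p_j^2|v_z|}{48\pi^2}
\int_0^{2\pi}\frac{\cos^2\alpha\,d\alpha}{K+B\cos^4\alpha/4R_j^2}.
\ee
At this order the rings are lines of marginal Fermi-liquid behavior.

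One should ask whether this feeds back on Eq.~(\ref{mainA}). At $\omega\sim k_\perp^3$ the self-energy, of order $\omega\ln\omega$, is much smaller than the recoil energy, of order $k_\perp^2$. It only modifies the small term $s$ in the denominator of $I$, on which the limit $-i\gamma$ does not depend. I therefore expect Eq.~(\ref{mainA}) to survive. This is a consistency argument and not a proof to all orders.

\subsection{Open questions}

Higher loops of the soft mode remain to be controlled. The soft mode might also induce equal-spin pairing near the rings, in which case the present results would hold above that pairing scale. In two dimensions the same scaling gives a self-energy of order $\epsilon^{2/3}$, comparable to the recoil energy, so a Gaussian treatment is not reliable there.

At $T>0$ the theory applies to wavelengths short compared with the mean free path, and the crossover to hydrodynamics \cite{HZ} has not been worked out. Locating $h_*$ at unitarity requires the self-consistent band structure. Once that is known, Eq.~(\ref{mainA}) gives the damping from the Fermi surface alone.

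\section{Summary and Conclusion}

I have included the Bogoliubov Fermi surface in the low-energy dynamics of isotropic FF and LO superfluids. The quadratic smectic phonon survives only when that surface has no rings. Otherwise it is replaced by a cubic relaxational mode, whose friction is a sum of purely geometric contributions from the rings. Rings arise from the particle-hole mixing of a paired state. They are present at weak pairing and absent for widely separated domain walls. The line shape near the LO Bragg peak thus distinguishes the two regimes and probes the shape of the Bogoliubov Fermi surface.

\begin{thebibliography}{99}
\bibitem{FF} P. Fulde and R. A. Ferrell, Phys. Rev. {\bf 135}, A550 (1964).
\bibitem{LO} A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP {\bf 20}, 762 (1965).
\bibitem{Shimahara} H. Shimahara, J. Phys. Soc. Jpn. {\bf 67}, 1872 (1998).
\bibitem{RV} L. Radzihovsky and A. Vishwanath, Phys. Rev. Lett. {\bf 103}, 010404 (2009).
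\bibitem{Rpra} L. Radzihovsky, Phys. Rev. A {\bf 84}, 023611 (2011).
\bibitem{Review} L. Radzihovsky, \emph{Quantum liquid-crystal order in resonant atomic gases}, arXiv:1112.0773.
\bibitem{OKF} V. Oganesyan, S. A. Kivelson, and E. Fradkin, Phys. Rev. B {\bf 64}, 195109 (2001).
\bibitem{Sun} K. Sun, B. M. Fregoso, M. J. Lawler, and E. Fradkin, Phys. Rev. B {\bf 78}, 085124 (2008).
\bibitem{KB} T. R. Kirkpatrick and D. Belitz, arXiv:0905.4285.
\bibitem{BKR} D. Belitz, T. R. Kirkpatrick, and A. Rosch, Phys. Rev. B {\bf 73}, 054431 (2006).
\bibitem{WV} H. Watanabe and A. Vishwanath, Proc. Natl. Acad. Sci. USA {\bf 111}, 16314 (2014).
\bibitem{Samokhin} K. V. Samokhin, Phys. Rev. B {\bf 81}, 224507 (2010); {\bf 83}, 094514 (2011).
\bibitem{HT} M. O. J. Heikkinen and P. T\"orm\"a, arXiv:1103.0696.
\bibitem{ZJ} P. Zdybel and P. Jakubczyk, arXiv:1908.08559.
\bibitem{HZ} J. Hofmann and W. Zwerger, arXiv:2012.06569.
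\bibitem{SM} K. V. Samokhin and M. S. Mar'enko, arXiv:cond-mat/0512096.
\bibitem{PPP} F. Pirolo, L. Pisani, and P. Pieri, arXiv:2607.28335.
\bibitem{Pippard} A. B. Pippard, Proc. R. Soc. London A {\bf 257}, 165 (1960); T. Tsuneto, Phys. Rev. {\bf 121}, 402 (1961).
\bibitem{BP} G. Baym and C. Pethick, \emph{Landau Fermi-Liquid Theory} (Wiley, New York, 1991).
\bibitem{Khoo} J. Y. Khoo, F. Pientka, and I. Sodemann, New J. Phys. {\bf 23}, 113009 (2021).
\bibitem{crystals} J. A. Bowers and K. Rajagopal, Phys. Rev. D {\bf 66}, 065002 (2002); R. Combescot and C. Mora, Europhys. Lett. {\bf 68}, 79 (2004).
\bibitem{walls} H. Burkhardt and D. Rainer, Ann. Physik {\bf 3}, 181 (1994); S. Matsuo, S. Higashitani, Y. Nagato, and K. Nagai, J. Phys. Soc. Jpn. {\bf 67}, 280 (1998).
\end{thebibliography}
\end{document}
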